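\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Counting geodesic webs on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

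\begin{abstract}
A web on a flat surface is an immersed trivalent tree whose edges are geodesics meeting at angles of $2\pi/3$, and whose ends are singular points. For a cubic differential, these are the finite BPS webs without cycles. We prove an asymptotic formula for the number of webs with $k\ge3$ ends and length at most $T$. It holds on every flat surface with finite holonomy whose periods do not lie in a hexagonal lattice. (This hypothesis cannot be dropped.) The constant depends only on $k$, the area and the total cone angle. The case $k=3$ extends the count of tripods by Athreya, Aulicino and Richman from tori to all genera.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, oriented surface with a flat metric whose conical singularities form a nonempty finite set $\Sigma$. (Cone angle $2\pi$ is allowed.) We always assume that the rotational holonomy of $S$ is finite. A \emph{web with $k$ ends} is a map to $S$ from a trivalent tree with $k$ leaves, such that
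\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item each edge is mapped to a geodesic segment,
\item the three edges at each trivalent vertex make angles of $2\pi/3$, and
\item the leaves, and no other points, are mapped into $\Sigma$.
\end{enumerate}
Edges may cross. Let $N_k(S,T)$ be the number of webs with $k$ ends and total length at most $T$, up to reparametrization. A web with two ends is a saddle connection, and H.~Masur \cite{Ma1,Ma2} showed that $N_2(S,T)$ is comparable to $T^2$. Our subject is the growth of $N_k(S,T)$ for $k\ge3$.

\subsection*{Cubic differentials and tripods.}
A holomorphic cubic differential determines a flat metric whose holonomy has order at most $3$. The webs of this metric are the tree-like finite webs of Gaiotto, Moore and Neitzke \cite{GMN}, which represent BPS states. They are to cubic differentials what saddle connections are to quadratic differentials. Finite webs of certain meromorphic cubic differentials on the sphere are studied in \cite{KT1,KT2}.

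Athreya, Aulicino and Richman \cite{AAR} took up the problem of counting finite webs by length, and treated \emph{tripods} ($k=3$) on a torus. They reduce this case to counting lattice points in $\C^2$. Up to translation, the number of planar tripods with ends in a given unimodular lattice is asymptotic to
\begin{equation}\label{eq:AAR}
\frac{\sqrt3\,\pi}{24}\,T^4 .
\end{equation}
(They state the result for primitive tripods, which introduces a factor $90/\pi^4$.) This count includes tripods that violate (c). They show that the proportion of such tripods is zero for almost every lattice, but positive for the hexagonal lattice. Surfaces of higher genus, where (c) is essential and no lattice is available, are left open in \cite{AAR}, as are trees with more ends. We know of no earlier asymptotic formula in higher genus.

\subsection*{Hexagonal surfaces.}
Some finite cover of $S$, branched only over $\Sigma$, is a translation surface $(X,\omega)$. We call $S$ \emph{hexagonal} if the absolute periods of $\omega$ lie in $c\,\Z[e^{2\pi i/3}]$ for some $c\in\C$. This does not depend on the cover. It forces $X$ to be a branched cover of the hexagonal torus.

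\subsection*{Counting and renormalization.}
Saddle connections are counted by applying an element of $\SL(2,\R)$ that makes them short, and then averaging over the direction \cite{Ve2,EM}. The resulting constant depends on the orbit closure of the surface \cite{EMiMo}. No single matrix makes a web short, since its edges point in three directions. We therefore regard a vertex of the web as a marked point on three different renormalized surfaces, and prove that these three marked points become independent. We never need to know how the surfaces themselves are distributed in moduli space. For this reason the answer is simpler than for $k=2$.

\begin{thm}\label{thm:count}
Suppose $S$ has area $A$, the cone angles at the points of $\Sigma$ add up to $2\pi n$, and $k\ge3$. If $S$ is not hexagonal, then, as $T\to\infty$,
\[
N_k(S,T)\sim\frac{\pi}{k!\,(k-1)!}\Bigl(\frac{\sqrt3}{2}\Bigr)^{k-2}\,\frac{n^k\,T^{2k-2}}{A^{k-1}} .
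\]
\end{thm}

For example, a cubic differential with simple zeros in genus $g$ has $n=8(g-1)$. If it has area one and is not hexagonal, then $N_3\sim\frac{64\pi}{\sqrt3}(g-1)^3T^4$. On the surface of the unit cube, $N_3\sim\frac{\sqrt3\pi}{4}T^4$. For $n=A=1$ and $k=3$, we recover \eqref{eq:AAR}.

\begin{rmk}
By the result of \cite{AAR} quoted above, the formula fails on the hexagonal torus. For hexagonal surfaces we prove only that $N_k(S,T)=O(T^{2k-2})$. We do not count webs with cycles.
\end{rmk}

Section~\ref{sec:results} states an equidistribution theorem for webs, together with the two results on which it rests. Section~\ref{sec:prelim} collects notation and basic lemmas. Section~\ref{sec:twist} shows that randomly twisted straight-line flows have no common eigenvalue, and Section~\ref{sec:indep} deduces the independence of the three marked points. Section~\ref{sec:cusp} bounds the number of webs in directions where the renormalized surfaces degenerate. Section~\ref{sec:count} combines these results to count webs.

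\section{Equidistribution of webs}\label{sec:results}

\subsection*{Definitions and notation.}
Passing to a cover of degree $d$, branched only over $\Sigma$, multiplies $N_k$, $n$ and $A$ by $d$. The statement of Theorem~\ref{thm:count} is therefore unchanged by taking covers, and also by scaling. Since $\pi_1(S\smallsetminus\Sigma)$ is residually finite, we may replace $S$ by a translation surface $X=(X,\omega)$ of area one, for which $\Sigma$ is exactly the zero set of $\omega$. Then $n$ separatrices leave $\Sigma$ in each direction.

From now on, one end of each web is chosen as its root, and the edges are oriented toward the root. The direction $\theta\in S^1=\R/2\pi\Z$ of the root edge is the \emph{phase} of the web. If an edge leaves a vertex in direction $\beta$, then the other two edges arrive in the directions $\beta\pm\pi/3$. The web thus has a \emph{type} $\ft$, which is a planar rooted binary tree. Let $V$ be its set of $k-2$ trivalent vertices, and $E$ its set of $2k-3$ edges. The edge $a$ has direction $\theta+\alpha_a$, where $\alpha_a\in\frac\pi3\Z$ depends only on $\ft$. We write $x=(x_v)\in X^V$ for the positions of the vertices, and $r=(r_a)$ for the lengths of the edges. An edge is \emph{outer} if it contains an end, and \emph{inner} otherwise.

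Put $dx_\theta+i\,dy_\theta=e^{-i\theta}\omega$. For $T\ge1$, let $X_{T,\theta}$ be the translation surface given by the form $T^{-1}dx_\theta+iT\,dy_\theta$. As a measure space it is $X$. Let $\cF(T,\theta)$ be the set of functions $F\colon X\to[-1,1]$ that are $1$-Lipschitz in the metric of $X_{T,\theta}$. Let $\ell(Y)$ be the length of a shortest saddle connection on $Y$, and set
\[
\theta_j=\theta+2\pi j/3\quad(j=0,1,2),\qquad
\ell_T(\theta)=\min\bigl\{1,\ \min\nolimits_j\ell(X_{T,\theta_j})\bigr\}.
\]
Modulo $\pi$, the edges at any vertex of a web of phase $\theta$ have the directions $\theta_0,\theta_1,\theta_2$.

\subsection*{Statement of the main results.}
Fix a type $\ft$ with $k\ge3$ ends.

\begin{thm}\label{thm:equi}
Suppose $X$ is not hexagonal. For every compactly supported continuous function $f$ on $X^V\times S^1\times[0,\infty)^E$,
\[
\lim_{T\to\infty}\frac1{T^{2k-2}}\sum_{\text{\rm webs of type }\ft}f(x,\theta,r/T)
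=n^k\Bigl(\frac{\sqrt3}2\Bigr)^{k-2}\int f(x,\theta,s)\sum_{a\in E}s_a\;dx\,d\theta\,ds .
\]
\end{thm}

The main term comes from the following independence statement. For $\psi\in C(X)$, let
\[
\Delta^\psi_T(\theta)=\sup_{F_j\in\cF(T,\theta_j)}
\Bigl|\int_X\psi F_0F_1F_2-\int_X\psi\;\prod_{j}\int_XF_j\Bigr| .
\]

\begin{thm}\label{thm:indep}
If $X$ is not hexagonal, then $\int_{S^1}\Delta_T^\psi(\theta)\,d\theta\to0$ as $T\to\infty$.
\end{thm}

The remaining result holds for every $X$. The essential point is that the exponent of $1/\ell_T$ can be taken less than $2$.

\begin{thm}\label{thm:cusp}
Let $\kappa>0$ and let $T$ be large. If $I$ is an interval of length $T^{-2}$ containing $\theta$, then the number of webs of type $\ft$ with phase in $I$ and length at most $T$ is $O_\kappa\bigl(T^{2k-4}\,\ell_T(\theta)^{-1-\kappa}\bigr)$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

\begin{notation}\
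\begin{itemize}
\item Implied constants may depend on $X$ and $k$.
\item Let $\ee(t)=e^{2\pi it}$ and $\zeta=e^{2\pi i/3}$.
\item Let $\phi^r_\theta$ be the straight-line flow on $X$ in direction $\theta$.
\item A \emph{window} is an interval of phases of length at most $T^{-2}$. As $\theta$ ranges over a window, the metrics of $X_{T,\theta}$ are uniformly bi-Lipschitz. Hence $\ell_T$ and $\Delta^\psi_T$, which are continuous, change by at most a bounded factor.
\item A phase $\theta$ is a \emph{cut} if $X$ has a saddle connection of length at most $4T$ in one of the directions $\theta_j$. There are $O(T^2)$ cuts \cite{Ma2}.
\item A direction $\theta$ is \emph{recurrent} if $\limsup_{T\to\infty}\ell(X_{T,\theta})>0$.
\item The letter $Y$ denotes a surface in the stratum of $X$. Its universal cover $\widetilde Y$ is a CAT(0) space, so geodesics in $\widetilde Y$ are unique and the distance function is convex \cite{BH}.
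\end{itemize}
\end{notation}

\begin{thm}[Eskin--Masur {\cite[Thms.~5.1 and 5.2]{EM}}]\label{thm:EM}\
\begin{enumerate}
\item Let $\kappa,L_0>0$. If $Y$ has area one and $L\le L_0$, then $Y$ has $O_{\kappa,L_0}\bigl((L/\ell(Y))^{1+\kappa}\bigr)$ saddle connections of length at most $L$.
\item If $0<p<2$, then $\sup_{T\ge1}\int_{S^1}\ell(X_{T,\theta})^{-p}\,d\theta<\infty$.
\end{enumerate}
\end{thm}

(Part (1) is stated in \cite{EM} for small $L_0$. The general case follows by applying finitely many fixed elements of $\SL(2,\R)$.) By (2) and Fatou's Lemma, almost every direction is recurrent.

\begin{thm}[Masur \cite{Ma3}]\label{thm:Masur}
If $\limsup_{\lambda\to\infty}\ell(\diag(\lambda,\lambda^{-1})Y)>0$, then the vertical flow on $Y$ is uniquely ergodic. In particular, $\phi_\theta$ is ergodic when $\theta$ is recurrent.
\end{thm}

\begin{lem}\label{lem:geom}\
\begin{enumerate}
\item Distinct lifts to $\widetilde Y$ of a point are at least $\ell(Y)$ apart. Nonparallel straight segments of lengths $L$ and $L'$ on $Y$ cross $O\bigl((1+L/\ell(Y))(1+L'/\ell(Y))\bigr)$ times.
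\item Suppose $Y$ has area one and $\ell(Y)\ge\rho$. A ball of radius $R$ in $\widetilde Y$ contains $O_{\rho,R}(1)$ lifts of any point. The part of the ball that develops into a set $D\subset\C$ has area $O_{\rho,R}(|D|)$.
\item A web of type $\ft$ in $\widetilde X$ is determined by its ends.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An essential loop is freely homotopic to a chain of saddle connections of no greater length. It follows that two nonparallel segments shorter than $\ell(Y)/2$ meet at most once.

(2) The condition $\ell\ge\rho$ defines a compact set of surfaces. So $Y$ has a triangulation for which the ball meets $O_{\rho,R}(1)$ triangles.

(3) With the ends fixed, total length is a convex function on $\widetilde X^V$, and a web is a smooth critical point. A null vector of the Hessian does not turn any edge. Such a vector vanishes at each vertex that has two fixed neighbors, and so, by induction, at all vertices. Hence the web is the unique minimum.
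\end{proof}

The next lemma comes from taking a limit of large circles and using ergodicity in the fibers (cf.\ \cite[\S3 and \S7]{EMM}).

\begin{lem}\label{lem:orth}
For every $\epsilon>0$ there is $M>0$ such that, for all large $T$, the following holds for all $\theta$ outside a set of measure $\epsilon$. If $|\sin(\theta'-\theta)|\ge MT^{-2}$, $F\in\cF(T,\theta)$, $\int F=0$ and $F'\in\cF(T,\theta')$, then $|\langle F,F'\rangle|\le2\epsilon$.
\end{lem}

\begin{proof}
For $Y$ of area one, let $\mathcal A_L$ denote averaging along the vertical flow for time $L$. Let $v_L(Y)$ be the supremum of $\|\mathcal A_LF\|_2$ over the $1$-Lipschitz functions $F\colon Y\to[-1,1]$ of mean zero. Then $v_{2L}\le v_L$. By the Arzel\`a--Ascoli Theorem, $v_L$ is upper semicontinuous, and $v_L(Y)\to0$ if the vertical flow on $Y$ is ergodic.

We claim that, for some $L$ and all large $T$, we have $v_L(X_{T,\theta})<\epsilon$ outside a set of measure $\epsilon$. Otherwise, there are $T_m\to\infty$ for which this fails with $L=2^m$. Push $d\theta$ forward by $\theta\mapsto X_{T_m,\theta}$, and let $\nu$ be a weak limit of these measures. By Theorem~\ref{thm:EM}(2), no mass is lost. So each of the nested closed sets $\{v_{2^m}\ge\epsilon\}$ has $\nu$-measure at least $\epsilon$. On the other hand, $\diag(\lambda,\lambda^{-1})X_{T,\theta}=X_{T/\lambda,\theta}$, so
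\[
\sup_{\lambda\ge1}\int\ell\bigl(\diag(\lambda,\lambda^{-1})Y\bigr)^{-1}\,d\nu(Y)<\infty .
\]
By Fatou's Lemma and Theorem~\ref{thm:Masur}, the vertical flow is ergodic for $\nu$-a.e.\ $Y$. This contradiction proves the claim.

Now suppose $v_L(X_{T,\theta})<\epsilon$. For $0\le s\le L$, put $t=s/(T\sin(\theta'-\theta))$. Composing with $\phi^t_{\theta'}$ changes $F'$ by at most $|t|/T\le L/M$. On $X_{T,\theta}$, this map is translation by a vector $(h,s)$ with $|h|\le L/M$. It is within $L/M$ of vertical translation by $s$, unless a singularity obstructs the triangle between the two trajectories. That happens on a set of measure at most $nL^2/M$. Averaging over $s$ gives
$\langle F,F'\rangle=\langle\mathcal A_LF,F'\rangle+O((L+L^2)/M)$.
It remains to take $M$ large.
\end{proof}

\section{Twisting}\label{sec:twist}

This section contains the only use of the assumption that $X$ is not hexagonal.

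\begin{notation}\
\begin{itemize}
\item Identify $H^1(X,\R)$ with the space of harmonic forms. For $\eta\in H^1(X,\R)$, the \emph{twisted flow} (cf.\ \cite{Fo}) is the unitary flow on $L^2(X)$ given by
\[
(U^r_{\theta,\eta}u)(x)=\ee\Bigl(-\int_x^{\phi^r_\theta x}\eta\Bigr)\,u(\phi^r_\theta x),
\]
where we integrate along the trajectory. We call $t\in\R$ an \emph{eigenvalue} if some $u\ne0$ satisfies $U^r_{\theta,\eta}u=\ee(tr)u$ for all $r$.
\item If $\eta'$ is integral, multiplication by $\ee(\int_{x_0}^x\eta')$ conjugates $U_{\theta,\eta}$ to $U_{\theta,\eta+\eta'}$. Also,
\begin{equation}\label{eq:shift}
U^r_{\theta,\;\eta+p\,dx_\theta+q\,dy_\theta}=\ee(-pr)\,U^r_{\theta,\eta}.
\end{equation}
\item Define $\Phi\colon\C\to H^1(X,\R)^3$ by $\Phi_j(z)=\re(\bar z\,\zeta^{-j}\omega)$. Thus
\[
\Phi_j\bigl((p+iq)e^{i\theta}\bigr)=p\,dx_{\theta_j}+q\,dy_{\theta_j}.
\]
\item Let $W$ be the smallest rational subspace containing $\Phi(\C)$, and let $\bT$ be the quotient of $W$ by its integer points.
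\end{itemize}
\end{notation}

If $\dim W=2$, then $\Phi(z)$ is integral for a lattice of values of $z$. In that case the $\Z[\zeta]$-module generated by the periods of $\omega$ is discrete, so $X$ is hexagonal.

\begin{lem}[cf.\ Veech's criterion \cite{Ve1}]\label{lem:Veech}
Suppose $\theta$ is recurrent. There are bases $(c_{m,i})_i$ of $H_1(X,\Z)$, whose intersection matrix is independent of $m$, with the following property. If $U_{\theta,\eta}$ fixes a function $u$ of modulus one, then $\ee(\int_{c_{m,i}}\eta)\to1$ for each $i$.
\end{lem}

\begin{proof}
Choose $T_m\to\infty$ such that $Y_m=X_{T_m,\theta}$ converges to a surface $Y$. Represent a basis of $H_1(Y,\Z)$ by loops that avoid the singularities and consist of horizontal and vertical segments. For large $m$, slight changes in the side lengths give such loops $c_{m,i}$ on $Y_m$. Each of them can be translated so as to start at any point of a disk $D_m$, whose area is independent of $m$.

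Compose the horizontal and vertical twisted flows that correspond to the sides of $c_{m,i}$. The horizontal factors fix $u$. On $X$, the vertical sides have length $O(1/T_m)$, so the vertical factors move $u$ by $o(1)$ in $L^2$. The composition therefore moves $u$ by $o(1)$. On $D_m$, it multiplies $u$ by $\ee(-\int_{c_{m,i}}\eta)$.
\end{proof}

The following proposition takes the place of weak mixing. It is much easier than the weak mixing theorems of \cite{AF,ACF}, because the exceptional twists form a group.

\begin{prop}\label{prop:twist}
Suppose $X$ is not hexagonal and $\theta_0,\theta_1,\theta_2$ are recurrent. Then, for a.e.\ $\eta=(\eta_j)\in W$, the three flows $U_{\theta_j,\eta_j}$ have no common eigenvalue.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:Masur}, all eigenfunctions have constant modulus. Let $\cU$ be the set of tuples $(\eta,t,u_0,u_1,u_2)$, where $\eta\in W$, $t\in\R$, and $u_j$ is an eigenfunction of $U_{\theta_j,\eta_j}$ of modulus one and eigenvalue $t$, taken up to a constant factor. Add the first two entries and multiply the others. With the $L^2$ topology on the functions, this makes $\cU$ a Polish abelian group. The projection $\cU\to W$ has discrete kernel, because an untwisted eigenfunction is either constant or of mean zero. Its image is an analytic subgroup, and hence is measurable.

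Suppose the image has positive measure. By Steinhaus's Theorem, it is all of $W$. The projection is then open \cite[Thm.~1.2.6]{BK}, so it has a continuous additive inverse near $0$. The $t$-component of this inverse extends to a linear function $t\colon W\to\R$. By taking multiples, we see that $t(\eta)$ is a common eigenvalue for every $\eta\in W$. Let
\[
W_0=\{\,\eta+t(\eta)\,\Phi(e^{i\theta})\mid\eta\in W\,\}.
\]
This subspace has codimension at most one in $W$. By \eqref{eq:shift}, if $\eta\in W_0$, then each $U_{\theta_j,\eta_j}$ fixes a function of modulus one. Let $c^j_{m,i}$ be the bases that Lemma~\ref{lem:Veech} provides for $\theta_j$. Applying that lemma to all real multiples of $\eta$, we obtain
\begin{equation}\label{eq:stable}
\int_{c^j_{m,i}}\eta_j\longrightarrow0\qquad\text{for all $\eta\in W_0$ and all $i,j$.}
\end{equation}

Let $\Omega$ be the sum of the cup products on the three factors of $H^1(X,\R)^3$. By \eqref{eq:stable}, $W_0$ is isotropic for $\Omega$ and contains no nonzero integer point. However, $\Omega$ does not vanish on $\Phi(\C)$. Thus $W_0$ is an isotropic hyperplane in the non-isotropic space $W$. It follows that the radical of $\Omega|_W$ has codimension two and lies in $W_0$. This radical is a rational subspace, so it must be zero. Hence $\dim W=2$, and $X$ is hexagonal, contrary to our assumption.
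\end{proof}

\section{Proof of Theorem~\ref{thm:indep}}\label{sec:indep}

The quantity $\Delta^\psi_T$ is subadditive in $\psi$ and is at most $2\|\psi\|_1$. We may therefore assume that $\psi$ is smooth and compactly supported in an embedded disk $D\subset X\smallsetminus\Sigma$. Identify $D$ with a disk centered at $0\in\C$. Choose a smooth radial function $\chi\colon D\to[0,1]$ of compact support that equals $1$ on a concentric disk containing the support of $\psi$.

Suppose the theorem is false. Subtract the means of $F_0,F_1,F_2$ one at a time, and replace $\theta$ by some $\theta_j$ if necessary. This gives $\epsilon_0>0$ and a sequence of $T\to\infty$ such that, for a set of $\theta$ of measure at least $\epsilon_0$, there are $F_j\in\cF(T,\theta_j)$ with
\begin{equation}\label{eq:bad}
\int F_0=0\qquad\text{and}\qquad\Bigl|\int\psi F_0F_1F_2\Bigr|\ge\epsilon_0 .
\end{equation}

\subsection*{Large Fourier coefficients.}
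We begin as in Roth's Theorem \cite{Ro}. Fix such a $\theta$, and let $y_j(x)=\im(e^{-i\theta_j}x)$ for $x\in D$. Let $f_j(y)$ and $\chi^\flat(y)$ be the integrals of $\chi F_j$ and of $\chi$ over the line $y_j=y$. The functions $f_j$ are bounded, are $O(T)$-Lipschitz, and are supported in a fixed interval. Their Fourier transforms are
\[
\hat f_j(\xi)=\int_D\chi F_j\,\ee(-\xi y_j).
\]
On each of these lines, $F_j$ varies by $O(1/T)$. Hence
\[
\psi F_0F_1F_2=\psi_\theta\prod_jf_j(y_j)+O(1/T),\qquad\text{where }\psi_\theta=\psi\Big/\prod_j\chi^\flat(y_j).
\]
The functions $\psi_\theta$ are bounded in $C_c^\infty(D)$, so Fourier inversion yields
\[
\epsilon_0\ll\frac1T+\int_{\R^3}\bigl|\hat f_0(\xi_0)\hat f_1(\xi_1)\hat f_2(\xi_2)\bigr|\,\Bigl(1+\Bigl|\sum_j\zeta^j\xi_j\Bigr|\Bigr)^{-4}d\xi .
\]
The function $(1+|\sum\zeta^j\xi_j|)^{-3}$ is integrable in any two of the variables, uniformly in the third. By the Cauchy--Schwarz inequality and Plancherel's Theorem, its product with any two of the factors $|\hat f_j|$ has integral $O(1)$. Thus the region where some $|\hat f_j(\xi_j)|\le c$ contributes $O(c)$, and the region where some $|\xi_j-\xi_0|>R$ contributes $O(1/R)$. Moreover, $|\hat f_0(\xi)|\ll T/|\xi|$, and $|\hat f_j|$ is even. We conclude that there are $c,R>0$, independent of $T$ and $\theta$, and numbers $\xi_j=\xi_j(\theta)$, such that
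\begin{equation}\label{eq:large}
0\le\xi_0\le RT,\qquad|\xi_j-\xi_0|\le R,\qquad|\hat f_j(\xi_j)|\ge c\quad(j=0,1,2).
\end{equation}
Put $z(\theta)=i\xi_0e^{i\theta}$. This is the frequency of the plane wave $\ee(\xi_0y_0)$.

\subsection*{Many different frequencies.}
Apply Lemma~\ref{lem:orth} with $\epsilon=\min(\epsilon_0/2,c^2/16)$. Outside its exceptional set, choose $\gg T^2$ phases that satisfy \eqref{eq:bad}, such that $|\sin(\theta-\theta')|\ge MT^{-2}$ for any two of them.

Suppose $N$ of the corresponding points $z(\theta)$ lie in a disk whose radius is a sufficiently small constant. Then a single function of norm at most one has inner product of modulus at least $c/2$ with each of the $N$ functions $F_0$. The Hal\'asz--Montgomery argument \cite{Mo}, that is, the Cauchy--Schwarz inequality for a sum of these functions with suitable unimodular coefficients, gives
\[
Nc/2\le(N+2\epsilon N^2)^{1/2}.
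\]
So $N\le8/c^2$. Consequently, the unit disks centered at those $z(\theta)$ with $|z(\theta)|\ge\sqrt T$ cover a set $\mathcal D_T$ of area $\gg T^2$. It lies in the disk of radius $RT+1$ about $0$.

\subsection*{Completion of the proof.}
For $\eta\in H^1(X,\R)$, let $w_\eta(x)=\chi(x)\,\ee(\int_0^x\eta)$, where we integrate within $D$. For a positive integer $\tau$, put
\[
G_\tau(\theta,\eta)=\Bigl\|\frac1\tau\int_0^\tau U^r_{\theta,\eta}w_\eta\,dr\Bigr\|_2 .
\]
This defines a continuous function on the compact space $S^1\times H^1(X,\R/\Z)$. Flowing in direction $\theta_j$ for time $\tau$ changes $F_j$ by at most $\tau/T$. So \eqref{eq:large} implies, for fixed $\tau$ and large $T$, that
\begin{equation}\label{eq:coherent}
G_\tau(\theta_j,\ \xi_j\,dy_{\theta_j})\ge c/2\qquad(j=0,1,2).
\end{equation}

Let $\cC_\tau$ be the closed set of all $(\theta,\eta)\in S^1\times\bT$ for which there are $p\in[-1,1]$ and $q_j\in[-R-1,R+1]$ with
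\[
G_\tau\bigl(\theta_j,\ \eta_j+p\,dx_{\theta_j}+q_j\,dy_{\theta_j}\bigr)\ge c/4\qquad(j=0,1,2).
\]
Suppose $|z-z(\theta)|\le1$ and $|z(\theta)|\ge\sqrt T$. Then $\xi_j\,dy_{\theta_j}=\Phi_j(z)+p\,dx_{\theta_j}+q_j\,dy_{\theta_j}$, with $p$ and $q_j$ in the stated ranges. Also, $\arg z-\pi/2=\theta+O(T^{-1/2})$. By \eqref{eq:coherent} and uniform continuity, for large $T$ we have
\[
\bigl(\arg z-\pi/2,\ \Phi(z)\bigr)\in\cC_\tau\qquad\text{for all }z\in\mathcal D_T .
\]
No nontrivial character of $\bT$ is trivial on $\Phi(\C)$. By Weyl's criterion, the left side becomes equidistributed in $S^1\times\bT$ as $z$ ranges over a large disk. Hence the measure of $\cC_\tau$ has a positive lower bound that is independent of $\tau$. Therefore, the points that belong to infinitely many $\cC_\tau$ form a set of positive measure.

Let $(\theta,\eta)$ be such a point. Along a sequence of $\tau$, the parameters $p=p_\tau$ and $q_j$ converge. Let $p_\infty=\lim p_\tau$. By \eqref{eq:shift}, there are $w_j\in L^2(X)$ with
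\[
\liminf_\tau\Bigl\|\frac1\tau\int_0^\tau\ee(-p_\tau r)\,U^r_{\theta_j,\eta_j}w_j\,dr\Bigr\|_2\ge c/4 .
\]
The spectral measure of each $w_j$ must then have an atom at $p_\infty$. So $p_\infty$ is a common eigenvalue. Since almost every direction is recurrent, this contradicts Proposition~\ref{prop:twist}. \qed

\section{Webs near the cusp}\label{sec:cusp}

In this section we prove Theorem~\ref{thm:cusp}. We let the phase move across $I$, follow partially built webs as they turn, and count the times at which they meet a singularity.

Write $\ell$ for the value of $\ell_T$ at the given point of $I$. The notation $A\lessapprox B$ means that $A\ll_\kappa\ell^{-\kappa}B$ for every $\kappa>0$.

\subsection*{Sparse sets.}
Call a finite set $Z\subset I$ \emph{$m$-sparse} if, for every $\theta_*\in\R$, the nonzero numbers $|\theta-\theta_*|$ with $\theta\in Z$ lie in at most $m$ dyadic intervals $[2^i,2^{i+1})$.

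\begin{lem}\label{lem:nest}
Suppose $Z$ is $m$-sparse and contains $\partial I$, and each component $J$ of $I\smallsetminus Z$ contains an $m'$-sparse set $H_J$. Then $Z\cup\bigcup_JH_J$ is $(m+2mm')$-sparse.
\end{lem}

\begin{proof}
Suppose a dyadic interval is used by $H_J$ but not by $Z$. Then $J$ contains a whole set $\theta_*\pm[2^i,2^{i+1})$. For a given sign, the far endpoints of distinct such $J$ use distinct dyadic intervals. So there are at most $2m$ such components.
\end{proof}

\begin{lem}\label{lem:scales}
Suppose $Y$ has area one, $\ell(Y)\gg\ell$, and $L\colon\C\to\R$ is affine. As $\gamma$ ranges over the paths on $Y$ of length $O(1)$ with endpoints in $\Sigma$, the nonzero values $|L(\hol\gamma)|$ lie in $O(\log(2/\ell))$ dyadic intervals.
\end{lem}

\begin{proof}
Packing balls along a shortest path shows that $Y$ has diameter $O(1/\ell)$. So the $d$ edges of a Delaunay triangulation \cite[\S4]{MS} have length $O(1/\ell)$. The path $\gamma$ is homotopic to a chain of $O(1/\ell)$ saddle connections. By Lemma~\ref{lem:geom}(1), each of them crosses the triangulation $O(\ell^{-3})$ times. Hence $L(\hol\gamma)$ is the value of a fixed linear form at a vector in $\Z^{d+1}$ of size $O(\ell^{-4})$.

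By Cramer's Rule, any $d+2$ such vectors satisfy a nontrivial integer relation with coefficients at most $H=O(\ell^{-4(d+1)})$. Looking at the largest value that occurs in the relation, we see that there cannot be $d+2$ nonzero values whose successive ratios all exceed $(d+1)H$.
\end{proof}

Fix $\alpha\in\frac\pi3\Z$. For an interval $J=(\theta_-,\theta_+)\subset I$, define linear coordinates and a norm on $\C$ by
\[
u_1(v)=\frac{\im(e^{-i(\theta_-+\alpha)}v)}{T|J|},\qquad
u_2(v)=-\frac{\im(e^{-i(\theta_++\alpha)}v)}{T|J|},\qquad
\|v\|_J=\max(|u_1|,|u_2|).
\]
In these coordinates, the sector $\{re^{i(\theta+\alpha)}\mid\theta\in J,\ r>0\}$ is the positive quadrant. On it, $u_1+u_2=(1+o(1))\,r/T$. The norm $\|\cdot\|_I$ is comparable to the norm of $X_{T,\theta+\alpha}$ for $\theta\in I$. Let $\lambda_J$ be the minimum of $1$ and of the $J$-norms of all saddle connections.

\begin{lem}\label{lem:sum}
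We have $\lambda_J\gg\ell$. If $Z$ is $m$-sparse and contains $\partial I$, then
$\sum_J\lambda_J^{-1}\lessapprox\#Z+m/\ell$,
where $J$ ranges over the components of $I\smallsetminus Z$.
\end{lem}

\begin{proof}
Given $v\ne0$, choose $\theta_*\equiv\arg v-\alpha\pmod\pi$ nearest to $I$. Let $D_J$ be the distance from $\theta_*$ to the farther endpoint of $J$. Then $\|v\|_J\asymp|v|D_J/(T|J|)$.

If $\dist(\theta_*,I)\ge|I|$, then $D_J\asymp D_I$ for all $J$. Otherwise $D_I\asymp|I|$, and the $J$ with $D_J$ in a given dyadic interval contribute $O(1)$ to $\sum_J|J|/D_J$. In both cases,
\[
\|v\|_J\gg\|v\|_I\qquad\text{and}\qquad\sum_J\|v\|_J^{-1}\ll m\,\|v\|_I^{-1}.
\]
Finally, Theorem~\ref{thm:EM}(1), applied at dyadic values of $L$, gives $\sum_v\|v\|_I^{-1}\lessapprox1/\ell$, where $v$ ranges over the saddle connections with $\|v\|_I\ll1$.
\end{proof}

\subsection*{The key estimate.}
By an \emph{immersion} of an open subset of $\C$ we mean a map into the complement of $\Sigma$ that is locally a translation.

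\begin{lem}\label{lem:mult}
Let $f$ be an immersion into $Y$ of an open convex set $Q$ that has diameter $O(s)$ and contains a disk of radius $s$. Then each fiber of $f$ has $O(1+s/\ell(Y))$ points.
\end{lem}

\begin{proof}
If $v$ is the difference of two points in a fiber, then $f(q+v)=f(q)$ on the connected set $Q\cap(Q-v)$. Two independent differences of length at most $s/2$ would span a parallelogram that fits in $Q$. Then $f$ would induce an open map from a torus into $Y\smallsetminus\Sigma$, which is impossible. So the points of a fiber in any set of diameter $s/2$ are collinear. They are at least $\ell(Y)$ apart.
\end{proof}

\begin{lem}\label{lem:hits}
Suppose the open interval $J\subset I$ contains no cut. Let $x\colon J\to X\smallsetminus\Sigma$ be a curve that develops as $P+\mu(\theta)e^{i(\theta+\alpha)}$, where $0<\mu<2T$ and $|\mu'|\ll\mu$. Extend the straight line through $x(\theta)$ in both directions, so that it develops as $P+re^{i(\theta+\alpha)}$. Let $H$ be the set of $\theta\in J$ for which this line reaches $\Sigma$ at some $r\in(0,2T)$. Then
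\begin{enumerate}
\item $\#H\lessapprox\lambda_J^{-1}$, and
\item $H$ is $O(\log^2(2/\ell))$-sparse.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are $2n$ sectors of radius $4T$ with apex in $\Sigma$ and directions $J+\alpha$ or $J+\alpha+\pi$. They are immersed, because $J$ contains no cut. Fix a lift of each to $\widetilde X$. If $\theta\in H$, then some lift of the curve meets one of these lifted sectors $Q$ at time $\theta$, on the ray of phase $\theta$, within distance $2T$ of the apex. The lift and the sector determine $\theta$, since the apex develops to $P+re^{i(\theta+\alpha)}$ with $r>0$. It therefore suffices to bound the number of lifts of any compact subarc $\Gamma$ that meet this part of $Q$.

Use the coordinates $\pm(u_1,u_2)$, with the sign that puts $Q$ in the positive quadrant, and write $\lambda=\lambda_J$. The arc $\Gamma$ has length $O(1)$. Along it, $u_1$ is monotone and $du_2=-(1+O(T^{-2}))\,du_1$. So each lift that we are counting either has an endpoint in $Q$, or crosses the diagonal of $Q$. By Lemma~\ref{lem:mult}, there are $O(1/\lambda)$ lifts of the first kind.

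Consider the crossings with $u_1\in[s,2s]$, where $\lambda\le s\ll1$. Divide $\Gamma$ into $O(1/s)$ arcs of length at most $s/10$. If a lift of one of these arcs contains such a crossing, then its initial point lies in $Q\cap\{u_1+u_2<5s\}$. By Lemma~\ref{lem:mult}, there are $O(s/\lambda)$ such lifts of each arc, and thus $O(1/\lambda)$ in all. For the crossings with $u_1\le\lambda$, divide $\Gamma$ and this part of the diagonal into arcs of length at most $\lambda/10$. Lemma~\ref{lem:geom}(1) then gives the same bound. Summing over dyadic $s$, we get $\#H\ll\lambda^{-1}\log(2/\lambda)$.

(2) For $\theta\in H$, let $p$ be the developed position of a singularity that is reached. Any two of these positions differ by the holonomy of a path from $\Sigma$ to $\Sigma$ whose length in the norm $\|\cdot\|_I$ is $O(1)$. We may assume that $\theta_*$ is within $|I|$ of $I$, since otherwise all the distances $|\theta-\theta_*|$ are comparable. Then
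\[
|\theta-\theta_*|\asymp\frac{|\im(e^{-i(\theta_*+\alpha)}(p-P))|}{|\re(e^{-i(\theta_*+\alpha)}(p-P))|}.
\]
Apply Lemma~\ref{lem:scales} to the numerator and to the denominator.
\end{proof}

Let $Z_0$ consist of $\partial I$ and the cuts in $I$. By Theorem~\ref{thm:EM}(1), $\#Z_0\lessapprox1/\ell$. The proof of (2), with $p-P$ replaced by the holonomy of a saddle connection, shows that $Z_0$ is $O(\log^2(2/\ell))$-sparse.

\subsection*{Completion of the proof of Theorem~\ref{thm:cusp}.}
Let $\fs$ be the subtree of $\ft$ formed by an edge $a$ and all the edges that precede it, and put $\alpha=\alpha_a$. A \emph{partial web} of type $\fs$ and phase $\theta$ is defined like a web, except that $a$ is replaced by a \emph{ray}, which continues in direction $\theta+\alpha$ until it reaches $\Sigma$, if it ever does. Its length $\mu$ is the total length of the other edges. We parametrize the ray by arclength $r$, starting from $r=\mu$. (If $\fs$ is a single edge, a partial web is a separatrix, and $\mu=0$.) If $\fs$ has a trivalent vertex, then $\mu\ge\ell(X)$, because two outer edges with a common vertex lead to distinct singularities of $\widetilde X$.

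A \emph{thread} of type $\fs$ consists of
\begin{itemize}
\item a set $Z$ with $Z_0\subset Z\subset I$ and $\#Z\lessapprox1/\ell$, which is $m$-sparse for some $m\lessapprox1$,
\item for each $\theta\in I$, at most one partial web $w(\theta)$ of type $\fs$ and phase $\theta$, and
\item for each component $J$ of $I\smallsetminus Z$ on which $w$ is somewhere defined, an immersion $\gamma$ of $\{re^{i(\theta+\alpha)}\mid\theta\in J,\ 0<r<2T\}$, such that the ray of each $w(\theta)$ is $r\mapsto\gamma(re^{i(\theta+\alpha)})$ for $\mu<r<2T$.
\end{itemize}
We claim that if $\fs$ has $q$ trivalent vertices, then $O(T^{2q})$ threads suffice to contain all partial webs of type $\fs$ with phase in $I$ and length at most $T$. This proves the theorem. Indeed, a web of length at most $T$ is a partial web of type $\ft$ whose ray reaches $\Sigma$ at some $r\le T$, so its phase belongs to the set $Z$ of its thread.

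For $q=0$, use the $n$ families of separatrices, with $Z=Z_0$. For $q>0$, choose a thread for each of the two subtrees that meet at the initial vertex of $a$, and denote their data by subscripts $\pm$. It is enough to place the partial webs obtained by crossing the rays of $w_+(\theta)$ and $w_-(\theta)$ in $O(T^2)$ threads. For each $\theta$, Lemma~\ref{lem:geom}(1) shows that there are $O(T^2)$ crossings with $r_\pm<2T$.

Let $J$ be a component of $I\smallsetminus(Z_+\cup Z_-)$. Consider a crossing at some phase in $J$, with $r_++r_-\le T$. As $\theta$ varies, it continues as an intersection point $x(\theta)$ of $\gamma_+$ and $\gamma_-$. After developing, there are constants $P_\pm$ with
\begin{equation}\label{eq:cross}
x(\theta)=P_++r_+e^{i(\theta+\alpha+\pi/3)}=P_-+r_-e^{i(\theta+\alpha-\pi/3)} .
\end{equation}
Differentiating gives $|r_\pm'|\ll r_++r_-$, so $r_\pm$ change by only $O(1/T)$. The continuation could stop inside $J$ only if, say, $r_+\to0$. Then $w_+$ is a separatrix, so $x(\theta)$ tends to $\Sigma$, while $r_-\ge\ell(X)/2$. This is impossible, since $\gamma_-$ avoids $\Sigma$. Hence the curve $x$ is defined on all of $J$. Counting at the midpoint of $J$, we see that there are $O(T^2)$ such curves.

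Put $\mu=r_++r_-$. Since $e^{i\pi/3}+e^{-i\pi/3}=1$, equation \eqref{eq:cross} gives
\[
x(\theta)=P+\mu(\theta)e^{i(\theta+\alpha)},\qquad P=e^{-i\pi/3}P_++e^{i\pi/3}P_- .
\]
(This is Melzak's construction \cite{Me}.) So Lemma~\ref{lem:hits} applies to each curve. Over each component of $J\smallsetminus H$, the lines through $x(\theta)$ form an immersed sector, as required.

Number the curves over each $J$, and the crossings at each point of $Z_+\cup Z_-$, in any order. The $i$th new thread uses the $i$th curve or crossing, wherever there is one. Its set is $Z=Z_+\cup Z_-\cup\bigcup_JH_J$, where $H_J$ is the set $H$ of the $i$th curve over $J$. This set is sufficiently sparse, by Lemmas~\ref{lem:nest} and~\ref{lem:hits}(2). By Lemmas~\ref{lem:hits}(1) and~\ref{lem:sum}, we have $\#Z\lessapprox1/\ell$. \qed

\section{Application to counting}\label{sec:count}

All webs in this section have type $\ft$ and length at most $T$, unless we say otherwise. Sum Theorem~\ref{thm:cusp} over windows, with $\kappa=1/4$, and apply Theorem~\ref{thm:EM}(2) with $p=7/4$. For $0<\rho\le1$, this gives
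\begin{equation}\label{eq:thin}
\#\{\text{webs with }\ell_T(\theta)\le\rho\}\ll\rho^{1/2}\,T^{2k-2}.
\end{equation}
The case $\rho=1$ shows that $N_k(X,T)=O(T^{2k-2})$ for every $X$. From now on, assume $X$ is not hexagonal.

Given $\theta$, let $Y_a=X_{T,\theta+\alpha_a}$. An \emph{edge function} $K_a$ is a function on $Y_a\times Y_a$ if $a$ is inner, and on $Y_a$ if $a$ is outer. We view it as a function on $X^V$, by evaluating it at the trivalent vertices of $a$.

\begin{lem}\label{lem:tree}
Let $\psi_v\in C(X)$. If the edge functions $K_a$ are bounded by $L$ and are $L$-Lipschitz, then
\[
\int_{X^V}\prod_v\psi_v(x_v)\prod_aK_a=\prod_v\int\psi_v\ \prod_a\int K_a+O_{L,\psi}\Bigl(\sum_v\Delta^{\psi_v}_T(\theta)\Bigr).
\]
\end{lem}

\begin{proof}
Choose a vertex $v$ with at least two outer edges, and integrate over $x_v$, keeping the other variables fixed. With a uniform error $O_L(\Delta_T^{\psi_v}(\theta))$, we may integrate $\psi_v$ and the three edge functions at $v$ separately. If the third edge $a$ is inner, then $\int K_a\,dx_v$ is an $L$-Lipschitz function on $Y_a$, and $a$ becomes an outer edge of a smaller tree. Continue by induction.
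\end{proof}

Say that a web is \emph{$\epsilon$-degenerate} if
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item its phase is within $\epsilon T^{-2}$ of a cut, or
\item some edge has length at most $\epsilon T$, or
\item some inner edge $a$ passes within $\epsilon$ of $\Sigma$ in the metric of $Y_a$.
\end{enumerate}

\begin{lem}\label{lem:degen}
For fixed $\rho,\epsilon\in(0,1)$, the number of $\epsilon$-degenerate webs with $\ell_T(\theta)\ge\rho$ is at most $(O_\rho(\epsilon)+o(1))\,T^{2k-2}$.
\end{lem}

\begin{proof}
We treat each of the three conditions, and each choice of the degenerate edge, separately. Divide $S^1$ into $O(T^2/\epsilon)$ windows of length at most $\epsilon T^{-2}$. Consider a window that contains the phase $\theta$ of one of our webs, and use this $\theta$ to define $Y_a$.

Let $\mathcal E_a$ be the subset of $Y_a$ or $Y_a\times Y_a$ formed by the trivalent vertices of $a$, over all our webs with phase in the window. Put $K_a=\max(0,1-\dist(\cdot,\mathcal E_a)/\epsilon)$. A pair in the support of $K_a$ is joined by a path on $Y_a$ of length $O(1)$ and vertical holonomy $O(\epsilon)$. For an outer edge, such a path joins each point of the support to $\Sigma$. By Lemma~\ref{lem:geom}(2), $\int K_a\ll_\rho\epsilon$. For the degenerate edge, this improves to $\epsilon^2$. Indeed, in case (ii) the horizontal holonomy is also $O(\epsilon)$. In case (iii), the initial point is itself joined to $\Sigma$ by such a path.

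Around the vertices of a web, take the disks in $X$ of radius $\epsilon/(4T)$. Their product has measure $\gg(\epsilon/T)^{2k-4}$, and $\prod K_a\gg1$ on it. A point of $X^V$ lies in $O_\rho(1)$ of these products. This is because Lemma~\ref{lem:geom}(2) leaves $O_\rho(1)$ homotopy classes for each edge, and these classes determine the web, by Lemma~\ref{lem:geom}(3). By Lemma~\ref{lem:tree}, the window therefore contains
\[
\ll_\rho(T/\epsilon)^{2k-4}\Bigl(\prod_a\int K_a+O_\epsilon\bigl(\Delta^1_T(\theta)\bigr)\Bigr)
\]
of our webs. In case (i), the first term contributes $O_\rho(\epsilon T^{2k-4})$, and only $O(T^2)$ windows occur. In the other cases it contributes $O_\rho(\epsilon^2T^{2k-4})$. By Theorem~\ref{thm:indep}, the second terms add up to $o(T^{2k-2})$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:equi}.}
As in \cite{Ve2,EM}, we evaluate an average over the circle in two ways. Fix nonnegative continuous functions $\varphi$ on $S^1$ and $\psi_v$ on $X$. Fix nonnegative smooth functions $h_a$ with compact support in $(0,1/(2k))$, and a smooth function $g\ge0$ supported in $[-1,1]$ with $\int g=1$. Implied constants may now depend on these functions. Let $B$ be a sufficiently large constant, and let $\rho$ and $\delta$ be small.

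Given $\theta$ and an edge $a$, assign to a straight segment of length $r$ and direction $\beta+\alpha_a$ the weight
\[
g\bigl(T^2(\beta-\theta)/\delta\bigr)\,h_a(r/T).
\]
If $a$ is inner, multiply this by $\min(1,\max(0,d/(B\delta)-1))$, where $d$ is the distance in $Y_a$ from the segment to $\Sigma$. Let $K_a$ be the total weight of the segments with given endpoints. (For an outer edge, the appropriate endpoint ranges over $\Sigma$.) Let $\mathcal G$ be the set of $\theta$ that satisfy $\ell_T(\theta)\ge\rho$ and are not within $B\delta T^{-2}$ of a cut. Put
\[
\mathcal I=\delta^{-(2k-3)}\int_{\mathcal G}\varphi(\theta)\int_{X^V}\prod_v\psi_v(x_v)\prod_aK_a\ dx\,d\theta .
\]

For $\theta\in\mathcal G$, the weight is a compactly supported Lipschitz function on the space of segments. By Lemma~\ref{lem:geom}(2), only $O_\rho(1)$ segments of positive weight have given endpoints. So the supremum and the Lipschitz constant of $K_a$ are $O_{\rho,\delta}(1)$. In polar coordinates, $\int K_a=n\delta\int sh_a(s)\,ds$ for an outer edge. For an inner edge, the factor $n$ is replaced by $1+O_\rho(\delta)$; the effect of the cutoff is bounded as in case (iii) above. The complement of $\mathcal G$ has measure $O(\rho+\delta)$. Lemma~\ref{lem:tree} and Theorem~\ref{thm:indep} now give
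\begin{equation}\label{eq:first}
\mathcal I=n^k\int\varphi\ \prod_v\int\psi_v\ \prod_a\int s\,h_a(s)\,ds+O(\rho)+O_\rho(\delta)+o(1).
\end{equation}

On the other hand, $\mathcal I$ is an integral over pairs consisting of a phase $\theta$ and a map of $\ft$ with straight edges and ends in $\Sigma$. Use $(Tx_v,T^2\theta)$ as local coordinates on this space, and consider the map
\[
\Psi=\bigl(T^2(\beta_a-\theta)\bigr)_{a\in E},
\]
where $\beta_a+\alpha_a$ is the direction of $a$. The zeros of $\Psi$ are the webs. Develop a point of the support into the plane, and put $s_a=r_a/T$. On the unit ball about this point, $\Psi$ is within $O(T^{-2})$ of an affine map, in the $C^1$ norm.

To find its linear part, let $y_a$ be the displacement of the terminal vertex of $a$ in the direction $ie^{i(\theta+\alpha_a)}$, with $y_a=0$ for the root edge. Let $\vartheta$ be the displacement of $T^2\theta$. Passing to the coordinates $y_a$ contributes a factor $\sqrt3/2$ to the determinant at each vertex. The $a$-component of the linear part is
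\[
(y_a-y_{a_+}-y_{a_-}-s_a\vartheta)/s_a ,
\]
where $a_\pm$ are the edges immediately preceding $a$. (These two terms are absent if there are no such edges.) The numerators add up to $-\vartheta\sum s_a$. Those of the non-root edges form a unipotent triangular system in the $y_a$. Hence the determinant has absolute value
\[
\mathcal J(s)=\Bigl(\frac{\sqrt3}2\Bigr)^{k-2}\,\frac{\sum_as_a}{\prod_as_a},
\]
and the inverse of the linear part is bounded.

It follows that the developed map $\Psi$ has a unique zero in the unit ball, at distance $O(\delta)$ from its center. Since $B$ is large, the motion to this zero can be carried out on $X$. Indeed, the inner edges stay away from $\Sigma$, and the outer edges do not turn as far as a cut. Thus every point of the support is assigned to a unique web. By the change of variables formula, a web contributes to $\mathcal I$ at most $T^{-(2k-2)}(f(x,\theta,r/T)+o(1))$, where
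\[
f(x,\theta,s)=\mathcal J(s)^{-1}\varphi(\theta)\prod_v\psi_v(x_v)\prod_ah_a(s_a).
\]
Equality holds unless the web is $4B\delta$-degenerate or has $\ell_T(\theta)\le2\rho$. By \eqref{eq:thin} and Lemma~\ref{lem:degen},
\begin{equation}\label{eq:second}
\mathcal I=\frac1{T^{2k-2}}\sum_{\text{webs}}f(x,\theta,r/T)+O(\rho^{1/2})+O_\rho(\delta)+o(1).
\end{equation}

Compare \eqref{eq:first} with \eqref{eq:second}. Letting $T\to\infty$, then $\delta\to0$, and then $\rho\to0$, we obtain the theorem for this $f$. By uniform approximation, and by replacing $T$ with a multiple of $T$, we obtain it for every $f$ supported where all $s_a>0$. Finally, \eqref{eq:thin} and case (ii) of Lemma~\ref{lem:degen} show that no mass accumulates where some $s_a=0$. \qed

\subsection*{Proof of Theorem~\ref{thm:count}.}
An automorphism of a tree has a fixed point, so it cannot preserve a locally injective map unless it is trivial. Each web can therefore be rooted in exactly $k$ ways. The number of types is the Catalan number $\frac{(2k-4)!}{(k-2)!\,(k-1)!}$, and
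\[
\int_{\sum s_a\le1}\ \sum_as_a\ ds=\frac1{(2k-2)\,(2k-4)!}.
\]
So Theorem~\ref{thm:equi} gives
\[
\lim_{T\to\infty}\frac{N_k(X,T)}{T^{2k-2}}
=\frac1k\cdot\frac{2\pi\,n^k(\sqrt3/2)^{k-2}}{(2k-2)\,(k-2)!\,(k-1)!}
=\frac{\pi\,n^k(\sqrt3/2)^{k-2}}{k!\,(k-1)!}.
\]
By the reduction at the start of \S\ref{sec:results}, this proves the theorem. \qed

\end{document}
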